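\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ab}{\bar\alpha}
\begin{document}

\title{Flow and retardation from Eshelby transitions in self-consistent surroundings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shear misfit model of the highly viscous flow is treated with back-jumps, fluctuating surroundings and an arbitrary barrier distribution. A single variational equation then determines both the viscosity and the retardation spectrum. For equal barriers, the mean time between jumps lies between 2.37 and 2.66 Maxwell times, which replaces the accepted factor of eight. For any barrier distribution, the lag of the structural relaxation behind the Maxwell time has a lower bound which grows linearly with the recoverable compliance. A Kohlrausch barrier density with exponent 1/2 puts the slowest regions at 12.5 to 22 Maxwell times. It also fixes the amplitude of the retardation tail, close to the value fitted to shear data.
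\end{abstract}

\maketitle

\section{Introduction}

An undercooled liquid loses its shear stress well before it loses its structure. In the pump oils DC704 and PPE, the dynamic heat capacity relaxes twelve to thirteen times more slowly than the Maxwell time $\tau_M=\eta/G$ suggests \cite{bo,b1} ($\eta$ viscosity, $G$ short time shear modulus).

Buchenau \cite{b1} traced this lag to thermally activated Eshelby transitions \cite{eshelby}, which change the shear misfit of a region. Assuming equal barriers and no back-jumps, he obtained $\tau_c=8\tau_M$ for the inverse mean jump rate. The retardation spectrum had to be fitted, and its calculation was left open.

Later papers retain the factor eight. They add reversible processes through a Kohlrausch barrier density and a postulated continuity between reversible and irreversible jumps \cite{b2,b4,b5}. One of them argues for a factor four in stationary flow \cite{b3}. The latest \cite{b5} names the drift of the misfit and the barrier distribution as neglected effects.

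Self-consistent treatments of heterogeneous viscoelastic media \cite{hill,schirmacher,masurel} do include the surroundings, but take the local Maxwell times as input. Thermal elastoplastic models \cite{ozawa} include jumps and their elastic interaction, and are mainly studied by simulation.

The present paper keeps the jump rates of Ref.~\cite{b1} and embeds the region in a medium with the response and the thermal noise of the liquid itself. No jump is classified beforehand as reversible or irreversible. Table I lists the results. They are bounds and limits proved within this effective medium, without further approximation.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|}
\hline
barriers & result\\
\hline
equal & $2.37\le\tau_c/\tau_M\le2.66$, \ $GJ_0<1.38$\\
arbitrary & $\tau_c/\tau_M\le2.66$\\
arbitrary & $\langle\tau\rangle/\tau_M\ge(GJ_0+0.49)/0.70$\\
Kohlrausch, $\beta=1/2$ & $12.5<\tau_{max}/\tau_M<22$\\
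Kohlrausch, $\beta=1/2$ & $p_{ret}\simeq1.151\,(\theta/\tau_{max})^{1/2}$\\
\hline
\end{tabular}
\caption{Results for the elastic energy partition of Ref.~\cite{b1}. $\tau$ is the inverse mean jump rate of a region, $J_0$ the recoverable compliance, and $p_{ret}$ the retardation spectrum at short retardation times $\theta$.}
\end{table}

Section II derives these results, Section III confronts them with published fits, and Section IV discusses their limits. The Appendix shows that a self-consistent solution exists.

\section{Viscosity and retardation spectrum}

\subsection{The region and its surroundings}

A region of volume $v$ with shear misfit $\epsilon$ has the energy $\alpha Gv\epsilon^2/2$. Ref.~\cite{b1} takes $\alpha=1/2$, while a sphere in an incompressible medium has $\alpha=3/5$. Let $\ab=1-\alpha$.

Measure the five misfit components $z_a$ in units which make the energy $k_BTz^2/2$. Their equilibrium distribution $p(z)$ is the standard Gaussian. Let $q(z)$ be the Gaussian with twice that variance.

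In Ref.~\cite{b1}, the final states have a constant density, and the jump rate contains the Boltzmann factor of half the energy change. I take this as the definition of the model. The rate density from $z$ to $z'$ is then
\begin{equation}\label{rate}
\frac{\rho(z)\,q(z')}{\tau},\qquad \rho(z)=2^{-5/2}e^{z^2/4}.
\end{equation}
Since $p\rho=q$, detailed balance holds and the mean jump rate is $1/\tau$.

Each region keeps its barrier, and thus its $\tau$, which lies between $\tau_{min}>0$ and $\tau_{max}$. Angular brackets denote the average over regions and $\E$ the thermal average. Define $1/\tau_c=\langle1/\tau\rangle$.

The normalized stress relaxation function $C(t)$ of the liquid is a superposition of exponentials. Write its Laplace transform as $1/(s+\mu(s))$. The compliance at $s=i\omega$ is then $GJ=1+\mu/s$, with
\begin{equation}\label{mu}
\mu(s)=\frac1{\tau_M}+\int\frac{s\,p_{ret}(\ln\theta)}{1+s\theta}\,d\ln\theta .
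\end{equation}
Thus $\mu(0)=1/\tau_M$ and $GJ_0=1+\mu'(0)$. The initial creep rate $\mu(\infty)$ is taken to be finite.

Let $\sigma$, $\gamma_r$ and $\epsilon_p$ be the stress, the strain and the stress-free strain of the region, so that $\sigma=G(\gamma_r-\epsilon_p)$. The surroundings have the modulus $G_s=Gs/(s+\mu)$ and the distant strain $\gamma$. Eshelby's solution \cite{eshelby,hill} reads
\[
\sigma-G_s\gamma=-(\alpha/\ab)\,G_s(\gamma_r-\gamma).
\]
Eliminating $\gamma_r$, one finds
\begin{equation}\label{esh}
\sigma=\frac{Gs}{s+b(s)}\,(\gamma-\alpha\epsilon_p),\qquad b=\ab\mu .
\end{equation}

So a jump of the region and a step of the distant strain act in the same way. Each leaves a stress which decays with the function $c(t)$ whose transform is $1/(s+b)$. By the fluctuation-dissipation theorem, the surroundings also supply a noise with the correlation $c(t)$. This noise is taken to be Gaussian.

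Because $b$ has the form of eq.~(\ref{mu}), $c(t)$ is again a superposition of exponentials. One can therefore write $c(t)=(u,e^{-Bt}u)$. Here $B$ is the diagonal operator of the decay rates, and the unit vector $u$ contains the square roots of their weights. Note that
\begin{equation}\label{b0}
b_0\equiv b(0)=\frac1{(u,B^{-1}u)},\quad b_\infty\equiv b(\infty)=(u,Bu).
\end{equation}

The memory can now be removed in the usual way. Introduce five vectors $y_a$ with $z_a=(u,y_a)$. Between jumps,
\begin{equation}
dy_a=-By_a\,dt+\sqrt{2B}\,dW_a ,
\end{equation}
with independent Wiener noises $W_a$. A jump adds $(z_a'-z_a)u$ to $y_a$. Both motions obey detailed balance with respect to the standard Gaussian distribution of $y$.

A small strain step shifts $y_1$ along $u$, which changes this distribution by a term proportional to $z_1$. The mean stress of the region therefore decays like $\E\,z_1(t)z_1(0)$. Call the transform of this function $R_\tau(s)$. The stress of the liquid is the average over its regions, so
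\begin{equation}\label{sc0}
\langle R_\tau(s)\rangle=\frac1{s+\mu(s)}.
\end{equation}
This closes the model.

\subsection{Variational equation}

For a Markov process with detailed balance, $R_\tau$ obeys the standard maximum principle \cite{kv}
\begin{equation}\label{var}
R_\tau=\max_\Psi\Big\{2\E z_1\Psi-s\E\Psi^2-D_B(\Psi)-\frac{D_J(\Psi)}{\tau}\Big\}.
\end{equation}
The surroundings contribute $D_B(\Psi)=\sum_a\E(\nabla_a\Psi,B\nabla_a\Psi)$.

By eq.~(\ref{rate}), the equilibrium flux from $z$ to $z'$ is $q(z)q(z')/\tau$. Hence $D_J(\Psi)$ is the variance of $\Psi$ when $z$ is drawn from $q$, averaged over the remaining coordinates of $y$.

By symmetry, $\Psi$ is odd in $y_1$ and even in the other $y_a$. Write $\Psi=(w,y_1)+F$, where $F$ contains only Hermite polynomials of degree three or more. The two parts are orthogonal in $\E\Psi^2$ and in $D_B$.

The first and last terms of eq.~(\ref{var}) see $w$ only through $\kappa=(u,w)$. At fixed $\kappa$, the minimum of $(w,(s+B)w)$ is $\kappa^2(s+b)$. The minimum over $F$ of the remaining quadratic terms is $\kappa^2m_\tau$, where
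\begin{equation}\label{m}
m_\tau(s)=\min_F\Big\{s\E F^2+D_B(F)+\frac{D_J(z_1+F)}{\tau}\Big\}.
\end{equation}
Maximizing over $\kappa$ gives $R_\tau=1/(s+b+m_\tau)$, and eq.~(\ref{sc0}) becomes
\begin{equation}\label{sc}
\frac{\alpha\mu}{s+\mu}=\Big\langle\frac{m_\tau}{s+\ab\mu+m_\tau}\Big\rangle .
\end{equation}

Eqs.~(\ref{m}) and (\ref{sc}) determine the entire shear response. For constant $m_\tau$, eq.~(\ref{sc}) is the familiar self-consistent scheme for Maxwell domains \cite{hill,schirmacher,masurel}. Here $m_\tau(s)$ follows from the jumps. The choice $F=0$ gives $2/\tau$ and corresponds to uncorrelated jumps.

To bound $m_\tau$, define a problem in five dimensions only,
\begin{equation}\label{M}
M(x,g)=\min_f\E\big\{xf^2+g|\nabla f|^2+\rho\,(z_1+f)^2\big\},
\end{equation}
with $f(z)$ odd and orthogonal to linear functions. Restricting $F$ to functions of $z$ gives an upper bound on $m_\tau$ with $g=b_\infty\tau$.

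For a lower bound, the Schwarz inequality and eq.~(\ref{b0}) give $(w,Bw)\ge b_0(u,w)^2$ for every $w$. So $D_B(F)\ge b_0\E|\nabla_zF|^2$. After this replacement, average $F$ over all coordinates except $z$. By convexity, none of the three terms increases, and the average is an admissible $f$. Therefore, for $s\ge0$,
\begin{equation}\label{sand}
M(s\tau,b_0\tau)\le\tau m_\tau(s)\le M(s\tau,b_\infty\tau)\le2 .
\end{equation}

At $g=0$, the minimum is reached for $z_1+f\propto z_1/(x+\rho)$. With the abbreviation $[A]=\E z_1^2A$,
\begin{equation}\label{M0}
\frac1{x+M(x,0)}=\Big[\frac1{x+\rho}\Big].
\end{equation}
$M(x,0)$ rises from $3^{7/2}/64=0.7307$ at $x=0$ to $[\rho]=2$ at infinity.

Thus $m_\tau(\infty)=2/\tau$, and eq.~(\ref{sc}) yields the sum rule
\begin{equation}\label{sum}
\mu(\infty)=\frac1{\tau_M}+\int\frac{p_{ret}(\ln\theta)}{\theta}\,d\ln\theta=\frac2{\alpha\tau_c}.
\end{equation}
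Counting every jump as flow gives the initial creep rate, not the viscosity.

For $\alpha=1/2$ this rate is $4/\tau_c$, half the value of Ref.~\cite{b1}. The difference can be checked without the effective medium. In an elastically homogeneous sample of volume $\Omega$ at zero mean stress, the mean strain equals the mean stress-free strain. A jump $\delta\epsilon$ therefore changes it by $v\,\delta\epsilon/\Omega$, and this already includes the surroundings. The mean square jump is $40k_BT/Gv$ \cite{b1}. For uncorrelated jumps, the Einstein relation then gives $1/\eta=4/G\tau_c$. The factor eight came from counting the volume as $2v$.

\subsection{Viscosity}

The viscosity requires $M(0,g)$. By rotational symmetry, the minimizer has the form $z_1+f=z_1h(\xi)$ with $\xi=z^2/2$. In the average $[\,\cdot\,]$, $\xi$ has the density $\xi^{5/2}e^{-\xi}/\Gamma(7/2)$.

Expand $h=1+\sum_{k\ge1}h_kL_k$ in the Laguerre polynomials $L_k=L_k^{(5/2)}(\xi)$. Their norms are $n_k=[L_k^2]=\Gamma(k+7/2)/(k!\,\Gamma(7/2))$, and $z_1L_k$ has Hermite degree $2k+1$. Hence
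\begin{equation}\label{lag}
M(0,g)=\min_h\Big\{[\rho h^2]+g\sum_{k\ge1}(2k+1)n_kh_k^2\Big\}.
\end{equation}

All integrals follow from the generating function $H_a=\sum_ka^kL_k=(1-a)^{-7/2}e^{-a\xi/(1-a)}$:
\begin{align}
[\rho H_aH_{a'}]&=2(1+a+a'-3aa')^{-7/2},\label{g1}\\
[H_aH_{a'}/\rho]&=64\,(3-a-a'-aa')^{-7/2},\label{g2}\\
\sum_{k\ge0}(2k+1)n_kr^k&=(1+6r)(1-r)^{-9/2}.\label{g3}
\end{align}

Insert $h=(5H_{1/7}-H_{1/3})/4$. The two terms of eq.~(\ref{lag}) become
\begin{align*}
(25\cdot0.98443-9\cdot0.73071)/16&=1.1272,\\
(25\cdot1.23158-10\cdot1.60139+2.83162)/16-1&=0.1005,
\end{align*}
the second multiplied by $g$. Therefore
\begin{equation}\label{up}
M(0,g)\le1.128+0.101\,g .
\end{equation}

For the opposite direction, take any $\psi=1+\sum_{k\ge1}\psi_kL_k$. Every admissible $h$ satisfies $1=[\psi h]-\sum_{k\ge1}n_k\psi_kh_k$. The Schwarz inequality then gives
\begin{equation}
\frac1{M(0,g)}\le[\psi^2/\rho]+\frac1g\sum_{k\ge1}\frac{n_k\psi_k^2}{2k+1}.
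\end{equation}

According to eq.~(\ref{g2}), the elements $[L_jL_k/\rho]$ for $jk=00,01,02,11,12,22$ are $64/3^{7/2}$ times
\[
1,\quad \tfrac76,\quad \tfrac78,\quad \tfrac{35}{12},\quad \tfrac{161}{48},\quad \tfrac{3353}{576}.
\]
The choice $\psi=1-\frac38L_1+\frac3{50}L_2$ gives $0.6982+0.1697/g$. Together with the choice $\psi=1$,
\begin{equation}\label{low}
\frac1{M(0,g)}\le\min\Big\{0.70+\frac{0.17}{g},\ 1.37\Big\}.
\end{equation}

At $s=0$, eq.~(\ref{sc0}) reads $\tau_M=\langle1/(b_0+m_\tau)\rangle$ with $b_0=\ab/\tau_M$. The averaged function is convex in $m_\tau$ and concave in $1/m_\tau$. Jensen's inequality yields
\begin{equation}
\frac1{\langle1/m_\tau(0)\rangle}\le\frac\alpha{\tau_M}\le\langle m_\tau(0)\rangle .
\end{equation}

Now use eqs.~(\ref{sand}), (\ref{up}) and (\ref{low}), with $b_\infty=2\ab/\alpha\tau_c$ from the sum rule. For every barrier distribution,
\begin{align}
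\frac{\tau_c}{\tau_M}&\le\frac1\alpha\Big(1.128+0.202\,\frac{\ab}{\alpha}\Big),\label{res1}\\
\frac{\langle\tau\rangle}{\tau_M}&\ge\frac1{0.70}\Big(\frac1\alpha-\frac{0.17}{\ab}\Big).\label{res2}
\end{align}

For equal barriers, $\langle\tau\rangle=\tau_c$. With $\alpha=1/2$ one arrives at
\begin{equation}\label{main}
2.37\le\frac{\tau_c}{\tau_M}\le2.66 .
\end{equation}
For $\alpha=3/5$ the limits are 1.77 and 2.11.

By eq.~(\ref{sum}), retardation then carries between 33 and 41 percent of the initial creep rate at $\alpha=1/2$. Back-jumps are not negligible even if all barriers are the same.

The lifetime distribution of Ref.~\cite{b1} turns into a bound. The probability that a region has not jumped up to time $t$ is $\Phi(t)=\E\exp(-\int_0^t\rho(X)\,dt'/\tau)$, where $X(t')$ is the misfit in the absence of jumps. Apply Jensen's inequality once to the thermal average and once to the time average:
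\begin{equation}
e^{-t/\tau}\le\Phi(t)\le\E\,e^{-\rho t/\tau}.
\end{equation}
The right side is the decay function of Ref.~\cite{b1}. Since $\E(1/\rho)=(4/3)^{5/2}$, the structural lifetime $\tau_s=\langle\int_0^\infty\Phi\,dt\rangle$ obeys
\begin{equation}\label{life}
\langle\tau\rangle\le\tau_s\le2.053\,\langle\tau\rangle .
\end{equation}

\subsection{Recoverable compliance}

Suppose that the liquid has a terminal relaxation time, so that $C(t)$ decays at least like $e^{-\Lambda t}$. The Appendix constructs such a solution. Then $\mu(s)\ge\Lambda$ for $s>-\Lambda$, and the lower edge $\lambda$ of the spectrum of $B$ is at least $\ab\Lambda$.

Expanding $1/(s+b)=(u,(s+B)^{-1}u)$ around $s=0$ gives
\begin{equation}\label{lam}
\frac1\lambda\ge\frac{(u,B^{-2}u)}{(u,B^{-1}u)}=\frac{1+b'(0)}{b_0}=\Big(\frac\alpha\ab+GJ_0\Big)\tau_M .
\end{equation}

The function $F$ in eq.~(\ref{m}) has degree three or more, so $D_B(F)\ge3\lambda\E F^2$. Consequently $m_\tau(s)$ is analytic for ${\rm Re}\,s>-3\lambda$.

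At $s=-\lambda$, the first two terms of eq.~(\ref{m}) add up to at least $\frac23D_B(F)$. The argument leading to eq.~(\ref{sand}) then gives $\tau m_\tau(-\lambda)\ge M(0,\frac23b_0\tau)$, or
\begin{equation}\label{mlam}
\frac1{m_\tau(-\lambda)}\le0.70\,\tau+\frac{0.255}{\ab}\,\tau_M .
\end{equation}

Next, put $\delta(s)=s+b(s)$ and $K(\delta,s)=1/\langle1/(\delta+m_\tau(s))\rangle$. Eq.~(\ref{sc0}), continued to $s>-\lambda$, becomes
\begin{equation}\label{K}
K(\delta,s)=(\delta-\alpha s)/\ab .
\end{equation}
As $s$ decreases to $-\lambda$, $\delta$ decreases to some $\delta_0\ge0$. If $\delta_0=0$, then $K(0,-\lambda)=\alpha\lambda/\ab$.

If $\delta_0>0$, one must have $\partial K/\partial\delta=1/\ab$ at $(\delta_0,-\lambda)$. Otherwise the implicit function theorem would continue $1/\delta(s)$ analytically through $-\lambda$, which is impossible at a point of the spectrum. The harmonic mean $K$ is concave in $\delta$, so
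\[
K(0,-\lambda)\le K(\delta_0,-\lambda)-\delta_0/\ab=\alpha\lambda/\ab .
\]

In both cases $\langle1/m_\tau(-\lambda)\rangle\ge\ab/\alpha\lambda$. With eqs.~(\ref{lam}) and (\ref{mlam}), it follows for every barrier distribution that
\begin{equation}\label{J0}
\frac{\tau_s}{\tau_M}\ge\frac{\langle\tau\rangle}{\tau_M}\ge\frac1{0.70}\Big(1+\frac\ab\alpha GJ_0-\frac{0.255}{\ab}\Big).
\end{equation}
For $\alpha=1/2$ the right side is $(GJ_0+0.49)/0.70$. For equal barriers, eq.~(\ref{main}) then implies $GJ_0<1.38$.

\subsection{Kohlrausch barrier density}

Following Refs.~\cite{b2,b5}, let the density of regions per $\ln\tau$ grow as a power, here $\beta(\tau/\tau_{max})^\beta$ with $0<\beta<1$ and a sharp end at $\tau_{max}$. The estimates below are uniform in $\tau_{min}$, so one can let $\tau_{min}\to0$.

Consider first $s\tau_{max}\gg1$. Since $m_\tau\le2/\tau$, the right side of eq.~(\ref{sc}) is at most of order $(s\tau_{max})^{-\beta}$. Thus $b/s$ tends to zero.

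In this limit, $\tau m_\tau$ tends to $M(x,0)$ at fixed $x=s\tau$. The lower bound is contained in eq.~(\ref{sand}). For the upper one, take $w=(s+b)(s+B)^{-1}u$, which satisfies
\[
(u,w)=1,\qquad s(|w|^2-1)+(w,Bw)=b .
\]
Both terms on the left of the second equation are nonnegative, so $|w|^2-1\le b/s$ and $(w,Bw)\le b$.

Let $Y_a=(w,y_a)/|w|$ and insert $F=f(Y)$ into eq.~(\ref{m}). Here $f$ is the minimizer for $M(x,0)$, which has a bounded gradient. Then $\E F^2=\E f^2$, and $\tau D_B(F)\le x(b/s)\E|\nabla f|^2$ tends to zero. The jump term tends to its value for $f(z)$, because $Y-z$ vanishes in mean square. This proves the limit.

The integrand of eq.~(\ref{sc}) is bounded by $2/(2+x)$, so the limit can be taken under the integral. With eq.~(\ref{M0}),
\begin{align}
GJ-1&\simeq\frac{\beta}{\alpha(s\tau_{max})^\beta}\int_0^\infty x^{\beta-1}\Big[\frac\rho{x+\rho}\Big]dx\nonumber\\
&=\frac{\pi}{\sin\pi\beta}\,\frac{\beta\,[\rho^\beta]}{\alpha(s\tau_{max})^\beta}.
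\end{align}
This is the high frequency response of the retardation spectrum
\begin{equation}\label{tail}
p_{ret}(\ln\theta)\simeq\frac{\beta}{\alpha}\,\frac{2^{-5\beta/2}}{(1-\beta/2)^{7/2}}\Big(\frac\theta{\tau_{max}}\Big)^\beta .
\end{equation}
For $\alpha=\beta=1/2$, the prefactor is 1.151.

It remains to relate $\tau_{max}$ to the viscosity. For $\alpha=\beta=1/2$, one has $\tau=\tau_{max}\zeta^2$ with $\zeta$ uniform between 0 and 1. At $s=0$, eq.~(\ref{sc}) demands
\begin{equation}\label{half}
\int_0^1\frac{d\zeta}{1+b_0/m_\tau}=\frac12 .
\end{equation}
With $g=b_0\tau=\zeta^2\tau_{max}/2\tau_M$, eqs.~(\ref{sand}) and (\ref{low}) give
\[
g/2\le b_0/m_\tau\le\min\{1.37g,\ 0.70g+0.17\}.
\]

If $\tau_{max}\ge22\tau_M$, the integral is at most $\arctan(\sqrt{5.5})/\sqrt{5.5}=0.498$. If $\tau_{max}\le12.5\tau_M$, it is at least
\[
\int_0^{0.2}\!\frac{d\zeta}{1+8.5625\zeta^2}+\int_{0.2}^1\frac{d\zeta}{1.17+4.375\zeta^2}=0.501 .
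\]
Both cases contradict eq.~(\ref{half}). Therefore
\begin{equation}\label{tmax}
12.5<\tau_{max}/\tau_M<22 .
\end{equation}

Combining this with eq.~(\ref{tail}), one obtains the tail with no adaptable amplitude:
\begin{equation}\label{amp}
p_{ret}\simeq A\,(\theta/\tau_M)^{1/2},\qquad 0.245<A<0.326 .
\end{equation}

\section{Comparison to experiment}

No new fits are made here. The comparison uses published parameters and $\alpha=1/2$.

For PPE at 252.5 K, Ref.~\cite{b1} finds $\beta=1/2$ and $GJ_0=2.65$. Equal barriers allow at most 1.38, so they are excluded by the shear data alone.

Equal barriers also fail for the heat capacity. Eqs.~(\ref{main}) and (\ref{life}) limit $\tau_s$ to $5.5\tau_M$, whereas the distribution which fits the data in Ref.~\cite{b1} has the mean $16.4\tau_M$.

For arbitrary barriers, eq.~(\ref{J0}) turns the measured $J_0$ into $\tau_s>4.4\tau_M$. A lag of this size is thus required by the shear data, whatever the distribution. The measured lag respects the bound.

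The sharpest test is the tail amplitude. The PPE fit uses $p_{ret}=p_0(\theta/8\tau_M)^{1/2}\exp(-\theta/8\tau_M)$. The integral normalization in Section III of Ref.~\cite{b1} gives $p_0=1.65/\sqrt\pi$, so $A=0.33$. This is at the upper edge of eq.~(\ref{amp}).

The later prefactors $p_0=0.76$ \cite{b4} and $0.88$ \cite{b5} are reported to describe the shear data of both oils. They correspond to $A=0.27$ and $0.31$, inside the calculated range.

Conversely, the PPE fit provides two estimates of $\tau_{max}$. Its amplitude and eq.~(\ref{tail}) give $12.2\tau_M$. Its $J_0$ and eq.~(\ref{J0}), with $\langle\tau\rangle=\tau_{max}/3$, give at least $13.4\tau_M$. The two miss each other by ten percent, which is not surprising for an idealized sharp cutoff.

These values and eq.~(\ref{tmax}) have the size of the heat capacity times, $12.3\tau_M$ in PPE and $13.4\tau_M$ in DC704 \cite{bo,b1}. But a cutoff time is not a peak time, and the heat capacity spectrum has not been derived here. In fact, the lifetime averaged over all regions stays below $15.1\tau_M$ for this barrier density, short of the fitted mean. A quantitative description would need a larger weight for the slow regions or a softer cutoff.

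\section{Discussion and Summary}

Flow and retardation come from the same jumps. The sum rule (\ref{sum}) fixes their total, and eq.~(\ref{m}) decides how it is shared. Neither a crossover between two kinds of transitions nor a separate efficiency factor for the reversible ones \cite{b2,b5} is needed.

The model has a single linear viscosity. The factor four proposed for stationary flow \cite{b3} appears here as the initial creep rate.

The results change the explanation of the short Maxwell time. The fast decay of strongly strained states, identified in Ref.~\cite{b1}, gives a factor of about 2.5. Eq.~(\ref{res1}) shows that no barrier distribution can raise $\tau_c/\tau_M$ to eight. The decade arises when the barriers are spread, because the liquid then flows around its slowest regions. The time which cuts off the barrier density is $\tau_{max}$, and it must be distinguished from the inverse mean jump rate.

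Three assumptions remain. The surroundings are a Gaussian effective medium with constant $\alpha$, which ignores spatial correlations between jumps. Each region keeps its barrier. And the barrier density, including the exponent $\beta$, is an input. Uniqueness of the self-consistent solution has not been proved, but the bounds hold for every solution (eq.~(\ref{J0}) for every solution with a terminal time).

In summary, the shear misfit model can be treated with its back-jumps included. This fixes its equal-barrier viscosity to within six percent, supplies the missing retardation part, and ties the structural lag to the recoverable compliance.

\appendix
\section{Existence of a solution}

Let $\alpha\le2/3$, $\Lambda=0.73/\alpha\tau_{max}$ and $\mu_*=2/\alpha\tau_c$. Let $S$ be the set of all $\mu$ for which the decay rates of $C(t)$ are at least $\Lambda$ and have a mean of at most $\mu_*$.

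By the standard correspondence between relaxation and retardation spectra \cite{ssv}, these are the functions
\[
\mu(s)=\Lambda+\int_{[0,\infty)}\frac{s+\Lambda}{s+\Lambda+x}\,d\nu(x)
\]
with a positive measure $\nu$ of mass at most $\mu_*-\Lambda$. So $S$ is convex, and compact under pointwise convergence for $s>-\Lambda$.

Given $\mu$ in $S$, construct the surroundings and define $\tilde\mu$ by $\langle R_\tau\rangle=1/(s+\tilde\mu)$. The new mean decay rate is $b_\infty+2/\tau_c\le\mu_*$.

To bound the new rates from below, use $B\ge\ab\Lambda$ and $M(0,0)>0.73$. For $\Psi=(w,y_1)+F$,
\[
D_B+D_J/\tau\ge(w,Bw)+\alpha\Lambda(u,w)^2+3\ab\Lambda\,\E F^2 .
\]
The first two terms belong to a rank-one perturbation of $B$, whose resolvent element in $u$ is $1/(s+\ab\mu+\alpha\Lambda)$. This is regular for $s>-\Lambda$, and $u$ has weight on all modes. The two terms are therefore at least $\Lambda|w|^2$. Since $3\ab\ge1$, the whole expression is at least $\Lambda\E\Psi^2$. Hence $\tilde\mu$ lies in $S$.

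The map is also continuous. If $\mu_n\to\mu$, then $c_n(t)\to c(t)$ uniformly on bounded intervals. The Gaussian paths $X_n$ converge in law, because $1-c_n(t)\le\mu_*t$ makes them tight.

The misfit $z(t)=X(t)+\sum_{t_k\le t}c(t-t_k)\Delta z_k$ is built from $X$ and from Poisson clocks which can be chosen independent of $n$. Almost surely there are only finitely many jumps $\Delta z_k$ up to time $t$. So the pairs $(z(0),z(t))$ converge in law. Their marginals are fixed Gaussians, so their correlations converge as well.

A continuous map of a compact convex set into itself has a fixed point, by the Schauder-Tychonoff theorem. This is a solution of eq.~(\ref{sc0}) with a terminal relaxation time of at most $1/\Lambda$.

\end{document}
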